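\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title{Chiral hypertopes with a prescribed diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagrams of chiral hypertopes. A Coxeter diagram with finite labels is the diagram of a chiral hypertope if and only if it is connected, not spherical, and not affine of rank at least four. Each such diagram belongs to infinitely many finite chiral hypertopes. In particular, we determine the Schl\"afli types of finite chiral polytopes in every rank. The main step shows that every finite quotient of the Coxeter group of a diagram is covered by the automorphism group of a finite regular hypertope with that diagram.
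\end{abstract}
\maketitle

\noindent \textbf{2020 Math Subj. Class:} 51E24, 52B15, 20F55, 20F65.

\section{Introduction}
Fernandes, Leemans and Weiss~\cite{FLW} carried the theory of chiral polytopes~\cite{SW} over to hypertopes, whose diagrams need not be linear, and described their automorphism groups. The purpose of this paper is to settle the existence question for these objects. We prove that \emph{a Coxeter diagram with finite labels is the diagram of a chiral hypertope, and then of infinitely many finite ones, exactly when it is connected, not spherical, and not affine of rank at least four}.

In rank three, chiral maps and hypermaps of every hyperbolic type were obtained by Conder, Huc\'ikov\'a, Nedela and \v{S}ir\'a\v{n}~\cite{CHNS} and by Jones~\cite{Jones}. Much less was known in higher ranks, even for polytopes. Finite examples of rank five first appeared in~\cite{CHP}, and Pellicer~\cite{Pel} found examples in every rank. Later constructions control part of the type: the type $\{3,\ldots,3,m\}$ is reached for some $m$ in~\cite{CHO}, and large last entries are reached in~\cite{Mon}. The type $\{4,\ldots,4\}$ is treated up to rank six in~\cite{Zhang}. Recently Piedade and Tranchida~\cite{PT} used acylindrical hyperbolicity to construct infinite two-orbit hypertopes, including chiral ones, whose diagrams have all edges labelled $\infty$.

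In Section~\ref{s2}, we translate the problem into one about subgroups of a Coxeter group. In Section~\ref{s3}, we colour the walls of this group, following Haglund and Wise~\cite{HW08,HW10}. In Section~\ref{s4}, we obtain a finite model of its cube complex by closing up the ends created by affine parabolic subgroups. In Section~\ref{s5}, we prove Theorem~\ref{regular}, which gives arbitrarily deep finite quotients that are groups of regular hypertopes. This is the central difficulty: residual finiteness alone does not give the intersection property when proper parabolic subgroups are infinite. In Section~\ref{s6}, we prove Theorem~\ref{covers}, which reduces the symmetry to any prescribed subgroup of finite index without changing the residues. In Section~\ref{s7}, we exclude the remaining diagrams. The main results are Theorem~\ref{main} and, for polytopes, Corollary~\ref{polytopes}. Section~\ref{s8} lists some open problems.

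\section{Hypertopes as quotients of Coxeter complexes}\label{s2}
Let $\mathcal D$ be a Coxeter diagram on $I=\{0,\ldots,r-1\}$, where $r\geq3$, with integer labels $p_{ij}\geq2$. Let $W=\langle\rho_i : i\in I\rangle$ be its Coxeter group and $W^+$ its rotation subgroup. Put $W_J=\langle\rho_j:j\in J\rangle$. The conjugates of the groups $W_J$ are the \emph{parabolic subgroups}.

A \emph{hypertope} is a thin, residually connected incidence geometry. It \emph{has diagram} $\mathcal D$ if all its residues of type $\{i,j\}$ are $p_{ij}$-gons. It is \emph{regular} if its group of type-preserving automorphisms is transitive on chambers, and \emph{chiral} if this group has two orbits on chambers, with adjacent chambers always in different orbits.

Let $\Delta$ be the Coxeter complex of $W$. We call a subgroup $M\leq W$ \emph{good} if
\begin{itemize}
\item[(G1)] $M$ meets every parabolic subgroup of rank at most two trivially;
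\item[(G2)] in $M\backslash\Delta$, a simplex is determined by its vertices, and pairwise adjacent vertices span a simplex.
\end{itemize}
The vertices and edges of $M\backslash\Delta$ then define a geometry $\Gamma(M)$. The following dictionary is standard (see~\cite[Chapters 3 and 4]{BC}).

\begin{proposition}\label{dictionary}
The hypertopes with diagram $\mathcal D$ are the geometries $\Gamma(M)$ with $M$ good. The hypertope $\Gamma(M)$ has $[W:M]$ chambers. It is regular if and only if $M$ is normal, and chiral if and only if $N_W(M)=W^+$.
\end{proposition}
\begin{proof}
If $M$ is good, the chambers of $\Gamma(M)$ are the cosets $Mw$, and those containing a given flag of cotype $J$ form an orbit of $W_J$ acting on the right. This gives residual connectedness, and (G1) gives thinness and the diagram. Conversely, $W$ acts by adjacencies on the chambers of a hypertope with diagram $\mathcal D$. By strong chamber-connectedness~\cite[Proposition 2.1]{FLW}, the flags of cotype $J$ correspond to the orbits of $W_J$. So the complex of flags is $M\backslash\Delta$, where $M$ is a chamber stabiliser. The type-preserving automorphisms form the group $N_W(M)/M$, acting on the left.
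\end{proof}

\begin{lemma}\label{good}
\textup{(a)} Let $N$ be a normal subgroup of $W$ satisfying \textup{(G1)}, and let $G_J$ be the image of $W_J$ in $G=W/N$. Then $N$ is good provided that
\begin{equation}\label{star}
G_J\cap G_KG_L=G_{J\cap K}G_{J\cap L}\qquad\text{for all }J,K,L\subseteq I.
\end{equation}

\textup{(b)} If $N$ is good and $M\leq N$ contains $N\cap P$ for every proper parabolic subgroup $P$, then $M$ is good, and $\Gamma(M)$ has the same proper residues as $\Gamma(N)$.
\end{lemma}
\begin{proof}
(a) The case $L=\emptyset$ is the intersection property $G_J\cap G_K=G_{J\cap K}$. The general case shows that three pairwise intersecting cosets of the groups $G_J$ have a common element. By induction the same holds for any finite number of cosets. These two facts give (G2).

(b) Each vertex of $\Delta$ has the same stabiliser in $M$ as in $N$. Hence $M\backslash\Delta\to N\backslash\Delta$ maps the simplices through any vertex bijectively to the simplices through its image. Both parts of (G2) therefore lift, and the proper residues are unchanged.
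\end{proof}

\section{Walls and colours}\label{s3}
Let $\Phi$ be the standard root system of $W$, with simple roots $\alpha_i$ and form $B$ normalised by $B(\alpha_i,\alpha_i)=1$. Let $\Phi_J$ be the root system of $W_J$, and $\sigma_\beta$ the reflection in $\beta$. Elements of $W$ are also called \emph{chambers}, and cosets $xW_J$ are called \emph{residues}. A \emph{wall} is a pair $\pm\beta$ of roots. Its two sides are $D(\pm\beta)$, where $D(\beta)=\{w:w^{-1}\beta>0\}$. Two walls \emph{cross} if each side of one meets each side of the other.

We use the following standard facts (see~\cite{AB,Brink,BH} and~\cite[Section 2]{Cap}). The walls of $\beta$ and $\gamma$ cross if and only if $|B(\beta,\gamma)|<1$. The sets $D(\beta)$ and $D(\gamma)$ are nested if and only if $B(\beta,\gamma)\geq1$. A positive root has connected support, and its non-zero coefficients are at least $1$. Intersections of parabolic subgroups are parabolic. A wall separating a chamber from its projection on a residue separates it from the whole residue, and two disjoint residues are separated by a wall.

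Let $Y$ be the graph of the Niblo--Reeves cube complex~\cite{NR}. A \emph{vertex} of $Y$ is a choice of one side of each wall, such that the chosen sides meet pairwise and all but finitely many contain $1$. Thus chambers are vertices. Two vertices are joined if they differ on exactly one wall, and they are then said to \emph{touch} this wall. A vertex touches a wall exactly when its side of that wall is minimal among its chosen sides. The cube complex is CAT(0), locally finite and finite-dimensional. In particular, a geodesic crosses exactly the walls separating its ends, two edges at a vertex span a square if and only if their walls cross, and families of pairwise crossing walls have bounded size.

By Caprace's theorem~\cite[Theorem C]{Cap}, two sufficiently distant walls are separated by a third. So the pairs of walls touched by a common vertex fall into finitely many $W$-orbits. They include all crossing pairs. Roots have coefficients in the ring $R=\mathbb Z[2\cos(\pi/p_{ij}):i\neq j]$. We may therefore fix an odd prime $p$ such that, modulo $pR$:
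\begin{itemize}
\item distinct walls touched by a common vertex remain distinct;
\item distinct values of $2B$ on pairs of such walls remain distinct;
\item the non-zero coefficients of the roots touched by the vertex $1$ remain non-zero.
\end{itemize}
A normal subgroup $\Pi$ of finite index in $W$ is \emph{admissible} if it fixes every root modulo $p$. Every subgroup of finite index contains an admissible one.

Fix an admissible $\Pi$. Its orbits on walls form a finite set $\mathcal C$ of \emph{colours}, and each edge of $Y$ gets the colour of its wall. Two colours \emph{commute} if they contain crossing walls. The first two conditions on $p$ give the following property:
\begin{equation}\label{special}
\begin{gathered}
\text{distinct edges at a vertex have distinct colours,}\\
\text{and they span a square if their colours commute.}
\end{gathered}
\end{equation}
In particular, walls of the same colour do not cross. Let $\lk(a)$ be the set of colours commuting with $a$, and put $\st(a)=\lk(a)\cup\{a\}$.

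Let $A$ be the right-angled Coxeter group generated by $\mathcal C$ with these commutation relations. For $C\subseteq\mathcal C$, let $A_C=\langle C\rangle$, and let $\pi_C:A\to A_C$ be the retraction killing the other colours. The group $W$ acts on $A$ by permuting colours. For $y,z\in Y$, let $\lambda(y,z)\in A$ be the product of the colours along a path from $y$ to $z$. It does not depend on the path, and
\[\lambda(y,z)\lambda(z,z')=\lambda(y,z'),\qquad \lambda(wy,wz)=w(\lambda(y,z))\quad(w\in W).\]
Consequently, if $E$ is a $W$-invariant normal subgroup of finite index in $A$, then
\[\Pi(E)=\{\gamma\in\Pi:\lambda(1,\gamma)\in E\}\]
is a normal subgroup of finite index in $W$.

Let $Z$ be a convex set of vertices. For $y\in Z$, let $y\cdot a$ be the other end of the $a$-edge at $y$ if there is one in $Z$, and let $y\cdot a=y$ otherwise. By \eqref{special}, having an $a$-edge in $Z$ is preserved by moving along edges of $Z$ with colours in $\st(a)$, and we obtain a right action of $A$ on $Z$. It satisfies $y\cdot\lambda(y,z)=z$ for $y,z\in Z$. This is the canonical completion of~\cite{HW08}, in the ``imitator'' form of Shepherd~\cite{She}.

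Let $U_J$ be the set of colours whose roots lie, modulo $p$, in the span of the $\alpha_j$ with $j\in J$. Then $U_J$ is $W_J$-invariant and $U_J\cap U_K=U_{J\cap K}$.

\begin{lemma}\label{trap}
A path in $Y$ that starts at a chamber $x$ and has all its colours in $xU_J$ crosses only walls of $x\Phi_J$.
\end{lemma}
\begin{proof}
We may take $x=1$. Suppose that $\gamma>0$ is the first root outside $\Phi_J$ whose wall is crossed. The preceding vertex chooses $D(\eta)$ for every positive $\eta\notin\Phi_J$, so none of these sets is properly contained in $D(\gamma)$. This property is shared by all roots in $W_J\gamma$. Take one, $\gamma'$, whose wall is closest to $1$. Then $B(\gamma',\alpha_j)\leq0$ for $j\in J$, so $D(\gamma')$ contains no $D(\eta)$ with $\eta\in\Phi_J$ positive either. Thus $1$ touches $\gamma'$. As $\gamma$ and $\gamma'$ have the same coefficients outside $J$, the third condition on $p$ shows that the colour of $\gamma$ is not in $U_J$.
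\end{proof}

\section{Affine parabolic subgroups}\label{s4}
A \emph{cusp} is a parabolic subgroup of irreducible affine type. In the presence of cusps, $\Pi\backslash Y$ is infinite (see~\cite{Cap}). We replace it by a finite $A$-set. The idea of closing up such ends by translations comes from Wise's treatment of sparse cube complexes~\cite{Wise}.

Let $P=uW_Ju^{-1}$ be a cusp. Let $J^\perp$ be the set of types outside $J$ joined to no type in $J$, and put $R_P=uW_{J\cup J^\perp}$. A wall that cuts $R_P$ is a wall of $P$ or is orthogonal to $P$. The other walls are \emph{transverse} to $P$. The \emph{inner} side of a transverse wall is the side containing $R_P$. A vertex is \emph{$P$-inner} if it lies on the inner side of every transverse wall.

\begin{lemma}\label{transverse}
There is a constant $\kappa$ such that a wall transverse to a cusp $P$ crosses at most $\kappa$ walls of $P$.
\end{lemma}
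\begin{proof}
We may assume $P=W_J$. Let $\delta$ be a positive null vector in the span of $\Phi_J$, and let $\gamma>0$ be transverse. The support of $\gamma$ is connected, so it contains a type outside $J\cup J^\perp$. Hence $B(\gamma,\delta)\leq-c$, where $c>0$ does not depend on $\gamma$. On the span of $\Phi_J$, the form $f=B(\gamma,\cdot)/B(\gamma,\delta)$ satisfies $f(\delta)=1$. It is thus a point of the Euclidean space on which $P$ acts cocompactly. If $\beta\in\Phi_J$ crosses $\gamma$, then $|f(\beta)|<1/c$, so the hyperplane of $\beta$ passes within bounded distance of $f$. The number of such hyperplanes is bounded.
\end{proof}

We take $\kappa$ to be an integer that also bounds the number of walls of any finite parabolic subgroup.

The walls of $P$ form finitely many parallel classes, say $n$, each ordered like $\mathbb Z$. Walls in different classes cross. So the consistent choices of sides for the walls of $P$ form a grid $Z_P\cong\mathbb Z^n$, and each vertex $y$ has \emph{coordinates} $y_P\in Z_P$. Let $d_P(y,z)$ be the number of walls of $P$ separating $y$ and $z$. The \emph{$P$-drift} of $y$, or of $y_P$, is $\min_{x\in W}d_P(x,y)$. We call $y$ \emph{$P$-deep} if its $P$-drift exceeds $\kappa$.

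\begin{lemma}\label{deep}
\textup{(a)} A $P$-deep vertex is $P$-inner and touches no wall transverse to $P$.

\textup{(b)} Any change of the $P$-coordinates of a $P$-inner vertex gives a $P$-inner vertex.

\textup{(c)} If a $P$-inner vertex is $P'$-deep, then $P'=P$ or $P'$ is orthogonal to $P$.
\end{lemma}
\begin{proof}
(a) Let $\gamma$ be transverse. Both sides of any wall of $P$ meet the inner side of $\gamma$. So a wall of $P$ separating two vertices on the outer side crosses $\gamma$. The outer side contains a chamber, so its vertices have drift at most $\kappa$. Crossing $\gamma$ does not change the drift.

(b) Both sides of a wall of $P$ meet the inner side of each transverse wall and both sides of each wall orthogonal to $P$.

(c) Otherwise the irreducible group $P'$ is not contained in the stabiliser of $R_P$, so it meets this stabiliser in a finite parabolic subgroup. Then at most $\kappa$ walls of $P'$ cut $R_P$, and only these can separate a $P$-inner vertex from a chamber of $R_P$.
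\end{proof}

\begin{lemma}\label{bounded}
For each $K$, the vertices whose drifts are all at most $K$ lie within bounded distance of $W$.
\end{lemma}
\begin{proof}
Let $y$ be such a vertex. After translating, we may assume that $1$ is a chamber closest to $y$. We first show that
\begin{equation}\label{dP}
d_P(1,y)\leq\max(K,\kappa)\qquad\text{for every cusp }P.
\end{equation}
Let $x$ be the projection of $1$ on $R_P$. The walls separating $1$ from $x$ are transverse, with $1$ on their outer side. If $y$ is on the outer side of one of them, then $d_P(1,y)\leq\kappa$, as in Lemma~\ref{deep}(a). Otherwise they all separate $1$ from $y$, so $x=1$ by minimality. Then the $P$-coordinates of any chamber are attained by a chamber separated from $1$ only by walls of $P$. By minimality again, $d_P(1,y)$ is the $P$-drift of $y$. This proves \eqref{dP}.

Suppose that $y$ is very far from $1$. Then some root $\gamma>0$ separating $1$ from $y$ has its wall very far from $1$. Let $w$ be a shortest element of $D(-\gamma)$. A minimal gallery from $1$ to $w$ extends, by reflection, to a minimal gallery from $1$ to $\sigma_\gamma$. Let $\Sigma$ be the set of positive roots separating $1$ from $w$ but not from $y$. Since $w$ is no closer to $y$ than $1$ is, $|\Sigma|\geq\ell(w)/2$.

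Each $\eta\in\Sigma$ crosses $\gamma$, because $1$, $y$, $w$ and $\sigma_\gamma w$ realise all four choices of sides. As $\eta$ separates $1$ from $\sigma_\gamma$, the root
\[\eta^*=-\sigma_\gamma\eta=2B(\eta,\gamma)\gamma-\eta\]
is positive and also separates $1$ from $\sigma_\gamma$. Hence $0<B(\eta,\gamma)<1$. Two positive roots separating $1$ from the same chamber have product greater than $-1$. So any two roots $\eta,\zeta\in\Sigma$ cross or are nested, and
\[B(\eta,\zeta)=2B(\eta,\gamma)B(\zeta,\gamma)-B(\eta,\zeta^*)<3.\]
By finite dimensionality, $\Sigma$ contains a very long nested chain.

By~\cite[Theorem D]{Cap}, a nested chain either lies in a cusp, or has extreme roots whose product is bounded below by a function of its length tending to infinity. Our chain therefore lies in a cusp $P$. The root $\gamma$ is not orthogonal to $P$ and crosses more than $\kappa$ walls of $P$, so it is a root of $P$. In the Euclidean space of $P$, the chain separates the alcove determined by $1$ from its mirror image in $\gamma$. So this alcove is very far from $\gamma$, and very many walls of $P$ parallel to $\gamma$ lie between them. They all separate $1$ from $y$, contradicting \eqref{dP}.
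\end{proof}

\begin{construction}\label{closing}
Fix an integer $K>\kappa$. Let $L_P$ be the group of translations of the grid $Z_P$ that preserve the set of coordinates of chambers. It preserves drift and contains the translation subgroup of $P$, so it has finitely many orbits on the points of drift at most $K$. The colours in each parallel class are periodic. We can therefore choose a group $T_P$ of colour-preserving translations of $Z_P$ such that $T_P\cap L_P=0$, the sum $T_P+L_P$ has finite index in $\mathbb Z^n$, and no two distinct points of drift at most $K$ differ by an element of $T_P$. Indeed, a suitable multiple of a rational complement of $L_P$ will do. Choose an $L_P$-invariant set $F_P$ of representatives for $Z_P/T_P$ containing all points of drift at most $K$. It has bounded drift.

An element of $\Pi$ normalising $P$ preserves each parallel class, since crossing walls have different colours. It does not reverse a class: it cannot exchange consecutive walls, by \eqref{special} and Lemma~\ref{deep}(b), and it cannot negate a root, since $p$ is odd. So it acts on $Z_P$ as an element of $L_P$. Hence the choices can be made $\Pi$-equivariantly. Put
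\[X=\{y\in Y: y_P\in F_P\text{ for all cusps }P\},\qquad V=\Pi\backslash X.\]
The set $X$ contains every vertex whose drifts are all at most $K$. There are finitely many $\Pi$-classes of cusps, so $V$ is finite by Lemma~\ref{bounded}.

For $y\in Y$, the cusps $P$ with $y_P\notin F_P$ are pairwise orthogonal. Translate each of these coordinates into $F_P$ by an element of $T_P$. By Lemma~\ref{deep}, the result is a vertex $\nu(y)\in X$. For $y\in X$ and $a\in\mathcal C$, define $y*a=\nu(y\cdot a)$, using the action on $Y$.
\end{construction}

Suppose that $y\in X$ and $z=y\cdot a\notin X$. The wall crossed belongs to every cusp $P$ with $z_P\notin F_P$, so there is exactly one such cusp. We call $(y,a)$ a \emph{$P$-seam}. Here $y*a=z+t$ with $0\neq t\in T_P$. Neither $z_P$ nor $y_P+t$ is in $F_P$, so both have drift greater than $K$. Hence $y$, $z$ and $z+t$ are $P$-deep.

\begin{proposition}\label{action}
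The rule $*$ defines a right action of $A$ on $X$ and on $V$. Moreover, the same colours occur on edges at $y*a$ as on edges at $y\cdot a$.
\end{proposition}
\begin{proof}
Consider a $P$-seam as above. By Lemma~\ref{deep}, translation by $t$ is a colour-preserving bijection from the edges at $z$ to those at $z+t$. Thus $(z+t)\cdot b=(z\cdot b)+t$ for every colour $b$. By Lemma~\ref{deep}(c), this vertex has the same image under $\nu$ as $z\cdot b$. Therefore $(y*a)*b=\nu(y\cdot ab)$, whether or not $(y,a)$ is a seam. The defining relations of $A$ follow. Everything commutes with $\Pi$.
\end{proof}

\section{Finite C-groups}\label{s5}
We now build a finite quotient of $A$ that detects which colours are needed to join two chambers. For free groups, quotients with a property of this kind were constructed by Auinger, Bitterlich and Otto~\cite{ABO}. Our construction uses a triangular linear representation.

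\begin{construction}\label{Q}
Let $E$ be the intersection of the kernels of all homomorphisms $A\to\operatorname{Sym}(V)$. It is fully invariant, has finite index, and acts trivially on $V$. Put $k=|\mathcal C|$, and write $\Sq(H)$ for the subgroup generated by the squares in a group $H$. By induction on $U\subseteq\mathcal C$, define
\[K_U=\{w\in A_U\cap E:\pi_C(w)\in N_C\text{ for all }C\subsetneq U\},\]
and let $N_U$ be the normal closure in $A_U$ of $\Sq^k(K_U)$ and of all $N_C$ with $C\subsetneq U$. Both are normal subgroups of finite index in $A_U$. Put $Q=A/N_{\mathcal C}$, and let $Q_C$ be the image of $A_C$ in $Q$.
\end{construction}

We have $N_U\leq K_U$ and $\pi_C(N_U)\leq N_{C\cap U}$ for all $C$ and $U$. Indeed, these statements for the proper subsets of $U$ give the first one for $U$, and this gives the second. So the retractions $\pi_C$ descend to $Q$. The construction is invariant under $W$, so $W$ acts on $Q$.

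Let $\col(P)$ be the set of colours of the walls of a cusp $P$. If $c\in C$ and $y\in X$ has a $c$-edge in $Y$, define an element of $Q_C$ by
\[\theta_C(y,c)=\begin{cases}\lambda(y,y*c)&\text{if $(y,c)$ is a $P$-seam with }\col(P)\subseteq C,\\ c&\text{otherwise.}\end{cases}\]
Let $\Omega_C$ be the quotient of $V\times Q_C$ by the equivalence relation generated by
\begin{equation}\label{relation}
(y*c,\,g)\sim(y,\,\theta_C(y,c)g)
\end{equation}
for all such $y$ and $c$. We write $[y,g]$ for the class of $(\Pi y,g)$. The group $Q_C$ acts on $\Omega_C$ by right multiplication. Put $C_a=C\cap\lk(a)$.

\begin{lemma}\label{boundary}
For $a\notin C$, the formula $\partial_a[y,g]=[y*a,g]-[y,g]$ defines a $Q_{C_a}$-equivariant linear map $\mathbb F_2[\Omega_{C_a}]\to\mathbb F_2[\Omega_C]$.
\end{lemma}
\begin{proof}
We check a relation \eqref{relation} with $c\in C_a$. If $y$ has no $a$-edge, neither has $y*c$, and both sides are sent to $0$. Otherwise $y$ and $y*a$ both have edges of colours $a$ and $c$. Since $a$ and $c$ commute on $V$, it suffices to prove
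\[\theta_{C_a}(y,c)=\theta_C(y,c)=\theta_C(y*a,c).\]
All three equal $c$ unless $(y',c)$ is a $P$-seam with $\col(P)\subseteq C$ for some $y'\in\{y,y*a\}$. In that case $y'$ is $P$-deep and $a\notin\col(P)$, so the $a$-wall at $y'$ is orthogonal to $P$. It crosses every wall of $P$, so $\col(P)\subseteq C_a$. If $(y',a)$ is a $P'$-seam, then $P'$ is orthogonal to $P$ by Lemma~\ref{deep}(c). In any case $y$ and $y*a$ have the same $P$-coordinates. So $(y,c)$ and $(y*a,c)$ are both $P$-seams, with the same change of $P$-coordinates, and the three values agree.
\end{proof}

Let $\mathcal M=\bigoplus_{C\subseteq\mathcal C}\mathbb F_2[\Omega_C]$. For $m=(m_C)\in\mathcal M$ and $a\in\mathcal C$, put
\begin{equation}\label{module}
(ma)_C=\begin{cases}m_C\,a&\text{if }a\in C,\\ m_C+\partial_a(m_{C_a})&\text{if }a\notin C.\end{cases}
\end{equation}
For a chamber $x$, let $m(x)$ be the vector whose components are all $[x,1]$.

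\begin{proposition}\label{rep}
Formula \eqref{module} defines a right action of $Q$ on $\mathcal M$, and $m(x)\lambda(x,x')=m(x')$ for all chambers $x,x'$.
\end{proposition}
\begin{proof}
We first check the relations of $A$. The relation $a^2=1$ holds because $\partial_a\partial_a=0$ in characteristic two. Let $a$ and $b$ be commuting colours. If both are in $C$, then clearly $(mab)_C=(mba)_C$. If exactly one is in $C$, this follows from the equivariance in Lemma~\ref{boundary}. If neither is in $C$, then
\[(mab)_C=m_C+\partial_a(m_{C_a})+\partial_b(m_{C_b})+\partial_b\partial_a(m_{C_a\cap C_b}),\]
which is symmetric in $a$ and $b$ by Proposition~\ref{action}.

Next we show, by induction on $U$, that $N_U$ acts trivially. It suffices to treat $\Sq^k(K_U)$. As an $A_U$-module, $\mathcal M$ is the direct sum of the part with $C\supseteq U$ and the part with $C\not\supseteq U$. On the first part $A_U$ acts by right multiplication, so $N_U$ acts trivially. On the second part the action is triangular with respect to $|C|$. The diagonal action of $w\in A_U$ on the summand indexed by $C$ is
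\[[y,g]\longmapsto[y*\pi_{C^\perp}(w),\,g\,\pi_C(w)],\]
where $C^\perp=\{a:C\subseteq\lk(a)\}$. For $w\in K_U$ this is the identity, since $\pi_{C^\perp}(w)\in E$ and $\pi_C(w)=\pi_{C\cap U}(w)\in N_{C\cap U}$. So $K_U$ acts unitriangularly over $\mathbb F_2$, with at most $k+1$ levels. Therefore $\Sq^k(K_U)$ acts trivially.

Finally, an edge between adjacent chambers is not a seam. For such chambers the last assertion follows from \eqref{relation} and \eqref{module}, and the general case follows along a gallery.
\end{proof}

Put $N=\Pi(N_{\mathcal C})$. For the rest of this section we read $\lambda$ in $Q$. Then $\lambda(1,x)$ depends only on the coset $Nx$.

\begin{lemma}\label{double}
If $x\in W$ and $\lambda(1,x)\in Q_{U_J}Q_{xU_K}$, then $x\in NW_JW_K$.
\end{lemma}
\begin{proof}
For a chamber $e$, let $Y(e,J)$ be the set of vertices separated from $e$ only by walls of $e\Phi_J$. Let $y\in X\cap Y(e,J)$ have an edge of colour $c\in eU_J$. By Lemma~\ref{trap}, $y\cdot c\in Y(e,J)$. If $(y,c)$ is a $P$-seam, then more than $\kappa$ walls of $P$ separate $e$ from $y$. So $P\cap eW_Je^{-1}$ is infinite, and hence equals $P$. In all cases
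\begin{equation}\label{hull}
y*c\in Y(e,J)\qquad\text{and}\qquad\theta_{eU_J}(y,c)=\lambda(y,y*c).
\end{equation}
Put $C=U_J$. Applying \eqref{hull} along a sequence of relations \eqref{relation}, we obtain:
\begin{equation}\label{lift}
\begin{gathered}
\text{if $[1,g]=[z,u]$ in $\Omega_C$, then for some $\gamma\in\Pi$}\\
\gamma z\in Y(1,J)\quad\text{and}\quad g=\lambda(1,\gamma z)u.
\end{gathered}
\end{equation}

Suppose first that $K=\emptyset$, so that $g=\lambda(1,x)\in Q_C$. The $C$-component of $m(1)g=m(x)$ reads $[1,g]=[x,1]$. By \eqref{lift}, there is $\gamma\in\Pi$ with $\gamma x\in Y(1,J)$ and $\lambda(1,\gamma x)=\lambda(1,x)$. The first condition gives $\gamma x\in W_J$ and the second gives $\gamma\in N$.

In general, put $C'=xU_K$ and write $\lambda(1,x)=gh$ with $g\in Q_C$ and $h\in Q_{C'}$. Then $m(1)g=m(x)h^{-1}$. By \eqref{module} and \eqref{hull}, each component of the right side is a sum of classes $[z,u]$ with $z\in Y(x,K)$ and $u\in Q_{C'}$. One of these classes equals $[1,g]\in\Omega_C$. Take $\gamma$ as in \eqref{lift}. The sets $Y(1,J)$ and $Y(\gamma x,K)$ share the vertex $\gamma z$, so no wall separates $W_J$ from $\gamma xW_K$. Thus these residues share a chamber $e$. We have $eU_K=C'$ and $\gamma z\in Y(e,K)$, so
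\[\lambda(e,x)=\lambda(1,e)^{-1}gh=\lambda(e,\gamma z)\,uh\in Q_{eU_K}.\]
Hence $\lambda(1,e^{-1}x)\in Q_{U_K}$, and the first case gives $e^{-1}x\in NW_K$.
\end{proof}

\begin{theorem}\label{regular}
Every subgroup of finite index in $W$ contains a good normal subgroup of finite index in $W$. In particular, every Coxeter diagram with finite labels is the diagram of a finite regular hypertope.
\end{theorem}
\begin{proof}
Choose $\Pi$ torsion-free and inside the given subgroup. Then $N$ satisfies (G1), and by Lemma~\ref{good} it remains to prove \eqref{star}. Let $x\in W_J$ lie in $Nyz$, with $y\in W_K$ and $z\in W_L$. Then $yU_L=xU_L$, and
\[\lambda(1,x)=\lambda(1,y)\lambda(y,yz)\in Q_{U_K}Q_{xU_L}.\]
The retraction $\pi_{U_J}$ fixes $\lambda(1,x)$. Since $U_J=xU_J$, applying it gives $\lambda(1,x)\in Q_{U_{J\cap K}}Q_{xU_{J\cap L}}$. By Lemma~\ref{double}, $x\in NW_{J\cap K}W_{J\cap L}$. The other inclusion in \eqref{star} is clear.
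\end{proof}

\section{Chiral covers}\label{s6}
In this section $\mathcal D$ is connected, and neither spherical nor affine. Let $H$ be a subgroup of finite index in $W$. For $\tau\in W$ of infinite order, put
\[\mathcal E(\tau)=\{g\in W:g\tau^ig^{-1}=\tau^j\text{ for some }i,j\neq0\}.\]
An element is \emph{essential} if it lies in no proper parabolic subgroup.

We use the following results of Caprace and Marquis~\cite[Theorem G, Corollary H and Proposition 2.11]{CM}. Every subgroup of finite index contains an essential element. There is a subgroup $W_0$ of finite index such that, if $h,c\in W_0$ and one of them is essential, then for some $j$ the element $h^ic^j$ is essential for all large $i$. Finally, among the walls that meet an axis of an essential element in a single point of the Davis complex, each crosses only finitely many of the others. Fix a torsion-free normal subgroup $H_0$ of finite index in $W$, contained in $H\cap W_0$.

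\begin{lemma}\label{tau}
There is an essential element $\tau\in H_0$ with $\mathcal E(\tau)=\langle\tau\rangle$.
\end{lemma}
\begin{proof}
The group $W$ contains a rank one isometry of its Davis complex~\cite{CF} and is not virtually cyclic, so it is acylindrically hyperbolic~\cite{Osin}. It has no non-trivial finite normal subgroup, since the smallest parabolic subgroup containing one would be finite and normal. The maximal finite subgroup normalised by $H_0$ is normal in $W$, hence trivial. In this situation, by~\cite[Section 5]{AMS}, there is $h\in H_0$ with $\mathcal E(h)=\langle h\rangle$ such that, for each $x\in H_0\setminus\langle h\rangle$, we have $\mathcal E(h^ix)=\langle h^ix\rangle$ for all large $i$.

Let $c\in H_0$ be essential, and choose $j$ as above. If $c^j\in\langle h\rangle$, then $h$ is essential and we take $\tau=h$. Otherwise we take $\tau=h^ic^j$ with $i$ large.
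\end{proof}

No wall is preserved by a non-trivial power of $\tau$, since its reflection would lie in $\mathcal E(\tau)$. So no wall contains an axis of $\tau$, and each wall meets the axis in at most one point (see~\cite[Section 2.4]{CM}). After conjugating $\tau$, we may assume that an axis passes through the interior of the chamber $1$. Concatenate the $\langle\tau\rangle$-translates of a minimal gallery from $1$ to $\tau$. We get a gallery $(x_i)_{i\in\mathbb Z}$ with $x_0=1$, and the walls $\mu_i$ between $x_i$ and $x_{i+1}$ are distinct. Let $\Psi$ be the set of these walls. By the last result quoted from~\cite{CM}, there is $d$ such that $\mu_i$ and $\mu_j$ do not cross when $|i-j|\geq d$.

Let $Y_\tau$ be the set of vertices separated from $1$ only by walls in $\Psi$. It is convex and $\tau$-invariant. For $y\in Y_\tau$, let $i$ be least such that $y$ and $x_i$ are on the same side of $\mu_i$. Then they are also on the same side of $\mu_j$ for $j<i$ and for $j\geq i+d$. So $y$ is within distance $d$ of $x_i$. In particular $\langle\tau\rangle\backslash Y_\tau$ is finite. We write $\circ$ for the action of $A$ on $Y_\tau$ described in Section~\ref{s3}.

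The next two lemmas adapt the control of wall projections in~\cite{HW12,She}.

\begin{lemma}\label{asym}
There is an admissible subgroup $\Pi_1$ such that $g\Psi\subseteq\Pi_1\Psi$ implies $g\in H_0$.
\end{lemma}
\begin{proof}
Use the colours of an admissible $\Pi\leq H_0$. Apply Construction~\ref{closing} with $K\geq d$, so that $Y_\tau\subseteq X$, and let $E$ be as in Construction~\ref{Q}. Choose $m>0$ with $\tau^m\in\Pi(E)$. Let $E_1\leq E$ be a fully invariant subgroup of finite index in $A$ that acts trivially on $\langle\tau^m\rangle\backslash Y_\tau$. Put $\Pi_1=\Pi(E_1)$.

Suppose that $g\Psi\subseteq\Pi_1\Psi$. Let $a_i$ be the colour of $g\mu_i$, and put
\[y_i=1\circ\lambda(1,gx_i),\qquad z_i=\lambda(1,y_i)^{-1}\lambda(1,gx_i).\]
Fix $i$ and write $g\mu_i=\gamma\mu_j$ with $\gamma\in\Pi_1$. Both $\gamma x_j$ and $gx_i$ touch this wall, so every other wall separating them crosses it. Thus
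\[\lambda(1,gx_i)=\lambda(1,\gamma)\lambda(1,x_j)u\qquad\text{with }u\in A_{\st(a_i)}.\]
We have $1\circ\lambda(1,\gamma)=\tau^{ml}$ for some $l$, so $y_i=(\tau^{ml}x_j)\circ u$. The vertex $\tau^{ml}x_j$ has an $a_i$-edge in $Y_\tau$, hence so has $y_i$. Therefore $y_i$ and $y_{i+1}=y_i\circ a_i$ are joined by an $a_i$-edge, and $z_{i+1}=a_iz_ia_i$. Since $\lambda(1,\gamma)$ and $\lambda(1,\tau^{ml})$ lie in $E$, we also have $z_i\in A_{\st(a_i)}E$.

It follows that all $z_i$ are congruent modulo $E$. The retractions preserve $E$, so $z_0\in A_CE$, where $C=\bigcap_i\st(a_i)$. No edge at $g=gx_0$ has its colour in $C$. Indeed, by \eqref{special} its wall would be touched by every $gx_i$, and by local finiteness it would be preserved by a non-trivial power of $g\tau g^{-1}$. So $z_0$ fixes $\Pi g\in V$. But $\Pi y_0*z_0=\Pi g$ by the definition of $z_0$, because $Y_\tau$ and $W$ are connected subsets of $X$. Hence $y_0=\gamma' g$ for some $\gamma'\in\Pi$.

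The paths $(y_i)$ and $(\gamma' gx_i)$ have the same colours, so they coincide. Thus $\gamma' g\tau^i\in Y_\tau$ for all $i$. Two of these vertices lie in one $\langle\tau\rangle$-orbit, which gives $\gamma' g\in\mathcal E(\tau)=\langle\tau\rangle$. So $g\in H_0$.
\end{proof}

\begin{lemma}\label{omega}
There are a subgroup $\Pi_2$ of finite index in $W$ and a homomorphism $\omega:\Pi_2\to\mathbb Z$ that is non-zero on $\Pi_2\cap\langle\tau\rangle$, but vanishes on the intersection of $\Pi_2$ with each proper parabolic subgroup and with each $g\langle\tau\rangle g^{-1}$, $g\notin H_0$.
\end{lemma}
\begin{proof}
Now use the colours of $\Pi_1$. Let $C$ be the set of colours of $\Psi$, and choose $m>0$ with $\tau^m\in\Pi_1$. Let $\Pi_2$ consist of those $\gamma\in\Pi_1$ for which $1\circ\lambda(1,\gamma)$ lies in $\langle\tau^m\rangle$, and write this vertex as $\tau^{m\omega(\gamma)}$. The action $\circ$ commutes with $\tau^m$. So $\Pi_2$ is a subgroup of finite index, $\omega$ is a homomorphism, and $\omega(\tau^m)=1$.

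Let $\gamma\in\Pi_2$. Suppose that, for some chamber $x$ and some $a\in C$, no $a$-wall separates $x$ from any $\gamma^ix$. With $y=1\circ\lambda(1,x)$, we have
\[\tau^{mi\omega(\gamma)}y=1\circ\lambda(1,\gamma^ix)=y\circ\lambda(x,\gamma^ix).\]
No $a$-wall separates the right side from $y$. Since $a$-walls occur periodically in $\Psi$, this forces $\omega(\gamma)=0$.

If $\gamma\in g\langle\tau\rangle g^{-1}$ with $g\notin H_0$, take $x=g$. The separating walls have colours in $gC$. This set has the same size as $C$ and differs from $C$ by Lemma~\ref{asym}, so it omits some $a\in C$.

If $\gamma\in xW_Jx^{-1}$ with $J\neq I$, the separating walls have colours in $xU_J$. Every generator occurs in a reduced word for $\tau$, and the roots corresponding to first occurrences form a unitriangular basis of $\bigoplus_iR\alpha_i$. So the roots of $\Psi$ span this module modulo $p$, and $C\not\subseteq xU_J$.
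\end{proof}

\begin{theorem}\label{covers}
Let $\mathcal D$ be connected, and neither spherical nor affine. Let $H$ and $M_0$ be subgroups of finite index in $W$. Then there are good subgroups $M\leq M_0$, of arbitrarily large finite index, with $N_W(M)=H$. They can be chosen so that all the hypertopes $\Gamma(M)$ have the same proper residues as one finite regular hypertope.
\end{theorem}
\begin{proof}
By Theorem~\ref{regular}, there is a good normal subgroup $N\leq\Pi_2\cap M_0\cap H$ of finite index in $W$. Let $\tau'$ be a non-trivial power of $\tau$ in $N$, so that $\omega(\tau')\neq0$. For a prime $q$ not dividing $\omega(\tau')$, put
\[M=\{\gamma\in N:\omega(h\gamma h^{-1})\in q\mathbb Z\text{ for all }h\in H\}.\]
This group contains $N^q[N,N]$ but not $\tau'$, so its index is finite and divisible by $q$. It contains the intersection of $N$ with every proper parabolic subgroup, so Lemma~\ref{good}(b) applies. It is normalised by $H$. If $g\notin H$, then $hg\notin H_0$ for all $h\in H$, so $g\tau'g^{-1}\in M$ by Lemma~\ref{omega}. As $\tau'\notin M$, the element $g$ does not normalise $M$.
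\end{proof}

\section{The diagrams of chiral hypertopes}\label{s7}
It remains to treat spherical and affine diagrams. The absence of chiral tessellations of Euclidean space-forms of dimension at least three is due to Hartley, McMullen and Schulte~\cite{HMS}; see~\cite{Ens} for toroidal hypertopes of rank four. We give an argument that makes no assumption on residues or topology.

Let $W$ be finite and irreducible of rank $n\geq3$. We regard $A_3$ as $D_3$. A normal subgroup $L$ of $W^+$ that is not contained in $\{\pm1\}$ satisfies one of the following.
\begin{itemize}
\item[(a)] The type is $A_n$ with $n\geq4$, $E_n$ or $H_3$, and $L\{\pm1\}\supseteq W^+$.
\item[(b)] The type is $B_n$ or $D_n$, and $L$ contains all even sign changes (up to triality in type $D_4$).
\item[(c)] The type is $B_4$, $D_4$, $F_4$ or $H_4$, and $L$ contains the left or the right multiplications by the quaternion group $Q_8$ (by the binary icosahedral group in type $H_4$).
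\end{itemize}
Indeed, for the types in (a), $W^+$ is simple modulo its centre. In types $B_3$ and $D_3$ it is $S_4$ or $A_4$. In types $B_n$ and $D_n$ with $n\geq5$, commutators with sign changes and with $3$-cycles produce a change of exactly two signs. In the remaining types of rank four, the groups in (b) and (c) are the preimages of the minimal normal subgroups of $W^+/\{\pm1\}$, as one reads from the quaternionic descriptions in~\cite[Chapter 4]{CS}.

We also use the following consequence of (G2): if two neighbours of a vertex $u$ of $\Delta$ are equivalent under a good subgroup $M$, then they are equivalent under the stabiliser of $u$ in $M$.

\begin{proposition}\label{spherical}
If $\mathcal D$ is connected and spherical, every good normal subgroup $M$ of $W^+$ is contained in $\{\pm1\}$.
\end{proposition}
\begin{proof}
In cases (a) and (b), $M$ contains a product of two distinct reflections, contrary to (G1). Consider case (c). In types $B_4$ and $D_4$, the group $M$ is transitive on the vertices of the cross-polytope, and in type $H_4$ on those of the $600$-cell. Then $\Gamma(M)$ has only one element of some type, contrary to thinness. In type $F_4$, it has at most three orbits on the vertices of the $24$-cell. But the stabiliser in $M$ of an octahedral facet is trivial, by the rank three case, so the six vertices of this facet lie in different orbits.
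\end{proof}

\begin{proposition}\label{affine}
If $\mathcal D$ is connected and affine of rank $n+1\geq4$, every good normal subgroup $M$ of $W^+$ is normal in $W$.
\end{proposition}
\begin{proof}
Write $W=T\rtimes W_o$, where $T$ is the translation lattice and $W_o$ is the stabiliser of the origin. Let $\Lambda=M\cap T$, and let $L$ be the group of linear parts of $M$. Commutators give $(\ell-1)T\subseteq\Lambda$ for $\ell\in L$. By Proposition~\ref{spherical} applied to residues, if a vertex has irreducible stabiliser in $W$, then the elements of $M$ fixing it have linear part $\pm1$. Outside the types in (a), we use coordinates in which $W_o\supseteq W(D_n)$, and $T$ is $\mathbb Z^n$ in type $\widetilde C_n$ and the root lattice $D_n$ otherwise.

\emph{Step 1: $L\subseteq\{\pm1\}$.} Suppose not. In case (a), taking translation parts gives a homomorphism $L\to T/\Lambda$. So $[L,L]\leq M\cap W_o\leq\{\pm1\}$, which is false. In cases (b) and (c), we have $(\ell-1)t=-2e_1$ for suitable $\ell\in L$ and $t\in T$; in (c) this is the identity $(i-1)(1+i)=-2$. Hence $2\mathbb Z^n\subseteq\Lambda$. The point $u=(\frac12,\ldots,\frac12)$ is a vertex with irreducible stabiliser, adjacent to all points of $T\cap\{0,1\}^n$. Given $g\in M$, compose it with a translation in $2\mathbb Z^n$ so that $g(0)$ is one of these points. Then $g(0)=g'(0)$ for some $g'\in M$ fixing $u$. Both $g'$ and $g'^{-1}g$ have linear part $\pm1$, hence so has $g$. This is a contradiction.

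\emph{Step 2: $\Lambda$ is $W_o$-invariant.} It is $W_o^+$-invariant, so it suffices to find one reflection preserving it. For distinct reflections $s,s'$ we have the linear identities
\begin{equation}\label{identities}
\begin{aligned}
s+s'&=1+ss'&&\text{if }(ss')^2=1,\\
s+s'+ss's&=1+ss'+s's&&\text{if }(ss')^3=1.
\end{aligned}
\end{equation}
For the types in (a), consider the ten reflections of a subgroup of type $A_4$ modulo the $\mathbb Z$-span of $W_o^+$. Their commutation graph is the Petersen graph, which is connected and not bipartite. By the first identity they all have the same class, which is killed by $2$. By the second it is killed by $3$. So these reflections lie in the span and preserve $\Lambda$.

For the other types, assume $\Lambda\neq0$ and rescale it so that the coordinates of its vectors have greatest common divisor $1$. Even sign changes show that $2v_ie_i\pm2v_je_j\in\Lambda$ for $v\in\Lambda$ and $i\neq j$. Using even permutations, we get $4\mathbb Z^n\subseteq\Lambda$. If some $v\in\Lambda$ has coordinates of both parities, then $2\mathbb Z^n\subseteq\Lambda$. Each vector is fixed modulo $2$ by some transposition, so $\Lambda$ is invariant under all permutations. Otherwise $2D_n\subseteq\Lambda$, and a transposition moves each $v\in\Lambda$ by an element of $2D_n$.

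\emph{Step 3.} If $M=\Lambda$, we are done. Otherwise $M$ is generated by $\Lambda$ and a map $v\mapsto t-v$ with $t\in T$. Then $2T\subseteq\Lambda$, and $W_o^+$ fixes $t$ modulo $\Lambda$. So the class of $st$ modulo $\Lambda$ is the same for all reflections $s\in W_o$. The second identity in \eqref{identities} gives $3st\equiv3t$, hence $st\equiv t$. Thus $s$ normalises $M$.
\end{proof}

\begin{theorem}\label{main}
For a Coxeter diagram $\mathcal D$ of rank at least three with finite labels, the following are equivalent.
\begin{enumerate}
\item Some chiral hypertope has diagram $\mathcal D$.
\item Infinitely many non-isomorphic finite chiral hypertopes have diagram $\mathcal D$.
\item $\mathcal D$ is connected, not spherical, and not affine of rank at least four.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1). Assume (1), and let $M$ be good with $N_W(M)=W^+$. Suppose that $W=W_J\times W_K$ with $J$ and $K$ non-empty. If $uv\in M$ with $u\in W_J$ and $v\in W_K$, then the chamber $Mu=Mv^{-1}$ has the same vertices as the chamber $M$, so $u\in M$. Thus $M=(M\cap W_J)\times(M\cap W_K)$. For $j\in J$ and $k\in K$, the element $\rho_j\rho_k$ normalises $M$, hence so does $\rho_j$, a contradiction. So $\mathcal D$ is connected, and Propositions~\ref{spherical} and~\ref{affine} give (3).

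Assume (3). If $\mathcal D$ is affine of rank three, take the toroidal hypertopes $\{4,4\}_{(b,1)}$, $\{6,3\}_{(b,1)}$ or $(3,3,3)_{(b,1)}$ with $b$ large (see~\cite{FLW,SW}). Otherwise apply Theorem~\ref{covers} with $H=W^+$, and Proposition~\ref{dictionary}.
\end{proof}

Hypertopes with a linear diagram are the same as abstract polytopes of the corresponding Schl\"afli type. So we obtain the following.

\begin{corollary}\label{polytopes}
Let $r\geq3$ and let $p_1,\ldots,p_{r-1}\geq2$ be integers. A finite chiral polytope of type $\{p_1,\ldots,p_{r-1}\}$ exists if and only if all $p_i\geq3$ and this is not the type of a convex regular polytope or of a regular tessellation of a Euclidean space of dimension at least three. In that case there are infinitely many.
\end{corollary}

For instance, in every rank at least five there are infinitely many finite chiral polytopes of type $\{4,\ldots,4\}$, and of type $\{3,\ldots,3,m\}$ for each $m\geq5$.

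\section{Open problems}\label{s8}
Our hypertopes are very large and their proper residues are regular. This suggests the following problems.

\begin{problem}
Estimate the smallest number of chambers of a chiral hypertope with a given diagram.
\end{problem}

\begin{problem}
Given a diagram, determine which families of residues of a finite chiral hypertope can themselves be chiral.
\end{problem}

\begin{problem}
Determine the diagrams of the chiral hypertopes whose automorphism group is a finite simple group.
\end{problem}

\end{document}
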